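\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathscr C}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Strong Embeddings and Triangle Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An embedding of a graph in a surface is {\em strong} if every face is
a disk bounded by a circuit. The Strong Embedding Conjecture asserts
that every $2$-connected graph has such an embedding. The recent
Circuit Double Cover Theorem settles it for graphs of maximum degree
three. At a vertex of larger degree, however, the circuits of a double
cover need not fit together into a surface.

In this paper, we prove the Strong Embedding Conjecture for all graphs
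with no induced $K_{1,4}$, and hence for all claw-free graphs and all
line graphs. More generally, every $2$-connected graph has a circuit
double cover that forms a surface except possibly at centers of
induced copies of $K_{1,4}$. We also show that, for every $r\ge 3$,
the conjecture for $K_{1,r+1}$-free graphs is equivalent to the
conjecture for graphs of maximum degree at most $r$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple unless they are called multigraphs. For a
vertex $v$ of a graph $G$, let $E(v)$ be the set of edges incident
with $v$. A {\em circuit} is a connected $2$-regular graph or
multigraph, and an {\em even subgraph} is a subgraph with no vertex of
odd degree. We identify even subgraphs with their edge sets and write
$\sd$ for symmetric difference. A {\em circuit double cover} of $G$ is
a family of circuits, with repetitions allowed, that uses every edge
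exactly twice.

Szekeres \cite{Sz} and Seymour \cite{Se} conjectured that a bridge is
the only obstruction to such a cover. One line of attack was to find a
well-structured spanning subgraph, a {\em frame}, and to absorb the
remaining edges by switching colors along circuits. This was done for
Kotzig frames by H\"aggkvist and Markstr\"om \cite{HM}, and for
semi-Kotzig frames by Ye and Zhang \cite{YZ}, in both cases for frames
with at most one non-circuit component. The conjecture itself was
proved in July 2026.

\begin{thm}[OpenAI \cite{OAI}; see also Oum \cite{Oum} and Geelen
\cite{Ge}]\label{TH: CDC}
Every bridgeless graph has a circuit double cover.
\end{thm}

Behind this problem stands a topological one. An embedding of a graph
in a closed surface, orientable or not, is {\em strong} (or {\em
closed $2$-cell}, or {\em circular}) if every face is an open disk
whose boundary walk is a circuit.

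\begin{conj}[Strong Embedding Conjecture; Haggard \cite{Ha}, Little
and Ringeisen \cite{LR}]\label{CONJ: SEC}
Every $2$-connected graph has a strong embedding in some surface.
\end{conj}

Nothing is lost by considering only simple graphs, since a parallel
edge can always be drawn beside its twin. The conjecture has been
verified for several classes, mostly defined by small genus or by an
excluded minor.

\begin{thm}\label{TH: known}
A $2$-connected graph has a strong embedding if it

{\upshape(1)} embeds in the double torus, or in the sphere with five
crosscaps {\upshape(Zha \cite{Zha1,Zha2})}, or

{\upshape(2)} has no $K_5$-minor {\upshape(Zhang \cite{Zh})}, or

{\upshape(3)} has no $V_8$-minor {\upshape(Robertson and Zha
\cite{RZ})}, or

{\upshape(4)} has maximum degree at most three
{\upshape(Theorem~\ref{TH: CDC}; see \cite{Ja,Oum})}.
\end{thm}

For general graphs Conjecture~\ref{CONJ: SEC} is open \cite{Oum}, and
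we do not settle it in full. Our main theorem
(Theorem~\ref{TH: main}) proves it for a class that contains the
graphs in (4), and in which degrees, genus and complete minors are all
unbounded.

\subsection*{Links}

The difference between a double cover and an embedding can be read off
at the vertices.

\begin{defi}
Let $\C$ be a family of circuits of $G$. The {\em link} of a vertex
$v$ is the multigraph $L_{\C}(v)$ with vertex set $E(v)$, in which
each member $C$ of $\C$ through $v$ contributes one edge, joining the
two elements of $C\cap E(v)$.
\end{defi}

If $\C$ is a circuit double cover, then every link is a disjoint union
of circuits. Attach a disk to each member of $\C$. The resulting space
is a surface except at the vertices whose links are disconnected,
where several sheets are pinched together. A vertex of degree at most
three cannot be pinched, and this explains
Theorem~\ref{TH: known}(4). The usual reduction to cubic graphs does
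not go further. If a vertex is expanded into a tree, then a circuit
may visit the tree twice, and cutting that circuit in two after the
tree is contracted may disconnect the link.

\subsection*{Triangle frames}

We apply Theorem~\ref{TH: CDC} only to an auxiliary graph built on a
spanning subgraph. The other edges are held back, and each of them is
later used to join sheets together.

\begin{defi}\label{DEF: frame}
A {\em triangle frame} of a graph $G$ is a spanning subgraph $H$,
together with an ordering $f_1,\dots,f_t$ of $E(G)-E(H)$ and triangles
$T_1,\dots,T_t$ of $G$, such that
\[
f_i\in T_i\subseteq E(H)\cup\{f_1,\dots,f_i\}\qquad (1\le i\le t).
\]
For a vertex $v$, take the smallest equivalence relation on $E(v)$ in
which two edges are equivalent whenever some $T_i$ contains both. Its
equivalence classes are the {\em classes at $v$}, and $k(v)$ denotes
their number. The {\em width} of the frame is the maximum of $k(v)$
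over all vertices $v$.
\end{defi}

Every graph is a triangle frame of itself, with $t=0$ and with width
equal to the maximum degree. A frame is allowed to have bridges. For
example, a spanning star is a triangle frame of $K_n$ of width one.

\begin{thm}\label{TH: frame}
Let $G$ be a $2$-connected graph with a triangle frame.

{\upshape(1)} $G$ has a circuit double cover in which the link of
every vertex $v$ has at most $\max\{1,\lfloor k(v)/2\rfloor\}$
components. In particular, $G$ has a strong embedding if the width is
at most three.

{\upshape(2)} Let $r\ge 3$. If the width is at most $r$, and
Conjecture~\ref{CONJ: SEC} holds for graphs of maximum degree at most
$r$, then $G$ has a strong embedding.
\end{thm}

Let $\alpha(v)$ be the largest number of pairwise non-adjacent
neighbors of $v$. A graph is {\em $K_{1,r+1}$-free} if it has no
induced $K_{1,r+1}$, that is, if $\alpha(v)\le r$ for all $v$. We will
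see that every graph has a triangle frame with $k(v)\le\alpha(v)$ at
all vertices simultaneously (Lemma~\ref{LE: existence}). This leads to
the main result.

\begin{thm}\label{TH: main}
Every $2$-connected $K_{1,4}$-free graph has a strong embedding. More
generally, every $2$-connected graph has a circuit double cover in
which the link of every vertex $v$ has at most
$\max\{1,\lfloor\alpha(v)/2\rfloor\}$ components.
\end{thm}

Thus Conjecture~\ref{CONJ: SEC} holds for claw-free graphs, for line
graphs of graphs and of hypergraphs of rank three, and for graphs of
independence number at most three. In an arbitrary $2$-connected
graph, all pinch points can be confined to the centers of induced
copies of $K_{1,4}$. For larger stars we obtain a reduction to bounded
degree.

\begin{thm}\label{TH: equivalence}
Let $r\ge 3$. Conjecture~\ref{CONJ: SEC} holds for all
$K_{1,r+1}$-free graphs if and only if it holds for all graphs of
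maximum degree at most $r$.
\end{thm}

The proofs are given in Section~2, and they build on several earlier
ideas. Inserting an edge into a strong embedding by rerouting a few
faces goes back to \cite{Ha,LR} and was developed by Zha
\cite{Zha1,Zha2}; see also \cite{EZ}. Recoloring the union of two
circuits of a cover belongs to the circuit chain method of Seymour
\cite{Se} and of Alspach, Goddyn and Zhang \cite{AGZ}, and it is the
kind of switch used for semi-Kotzig colorings in \cite{YZ}. A triangle
frame is a sequence of elementary collapses, and building one from an
ordering of the vertices is a standard device of discrete Morse theory
\cite{Fo}. What we add is that the insertion of an edge can be made to
join sheets at all three corners of a triangle without separating
sheets anywhere (Lemma~\ref{LE: triangle}), and that the connections
which the triangles do not supply can be secured beforehand by a
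parity condition.

\section{Proofs of Theorems \ref{TH: frame}, \ref{TH: main} and
\ref{TH: equivalence}}

We start with a standard fact.

\begin{lemma}\label{LE: surface}
A $2$-connected graph has a strong embedding if and only if it has a
circuit double cover in which every link is connected.
\end{lemma}

\begin{proof}
The face boundaries of a strong embedding form a circuit double cover,
and the link of $v$ is given by the cyclic order of the edges around
$v$. Conversely, attach a disk to each member of a circuit double
cover with connected links. Each edge lies on two disks, and each
vertex has a neighborhood that is a cone over a single circuit. So we
obtain a closed surface in which the graph is strongly embedded.
\end{proof}

It is convenient to describe the components of links by parity,
because this description also makes sense for even subgraphs.

\begin{defi}
A {\em partial cover} of $G$ is a finite family $\C$ of even subgraphs
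such that every edge lies in no member or in exactly two members.
Edges of the second kind are {\em covered}, and $E(\C)$ is the set of
covered edges. A set $S$ of edges is {\em closed} for $\C$ if
$S\subseteq E(v)$ for some vertex $v$, and $|S\cap C|$ is even for
every $C\in\C$. A partial cover $\C'$ {\em dominates} $\C$ if every
set that is closed for $\C'$ is closed for $\C$.
\end{defi}

Domination is transitive. The following two facts are immediate from
the definitions.

\medskip
(a) If every member of a partial cover $\C$ is decomposed into
circuits, then the resulting partial cover has the same covered edges
and dominates $\C$.

(b) Suppose that all members of $\C$ are circuits. Then each component
of $L_{\C}(v)$ is a circuit, possibly of length two, or an isolated
vertex corresponding to an uncovered edge. A subset of $E(v)$ is
closed if and only if it is a union of vertex sets of components of
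$L_{\C}(v)$.
\medskip

The next lemma is the heart of the argument.

\begin{lemma}\label{LE: triangle}
Let $\C$ be a partial cover of $G$, and let $T$ be a triangle with at
least one uncovered edge. Then $G$ has a partial cover $\C'$ such that

{\upshape(1)} $E(\C')=E(\C)\cup T$,

{\upshape(2)} $\C'$ dominates $\C$, and

{\upshape(3)} $|S\cap T|$ is even for every set $S$ that is closed for
$\C'$.
\end{lemma}

\begin{proof}
We may at any time replace $\C$ by a partial cover that dominates it
and has the same covered edges. In particular, we may add an empty
member, or decompose the members into circuits.

\medskip\noindent
{\bf Case 1.} {\sl Some member $X$ of $\C$ contains all covered edges
of $T$.}

\medskip
Replace $X$ by the two even subgraphs $T$ and $X\sd T$. The edges of
$T-X$ were uncovered and are now covered twice, and no other
multiplicity changes. A closed set of the new family meets both $T$
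and $X\sd T$ evenly, and so it meets $X$ evenly. This gives (1)--(3).

\medskip
Case 1 applies whenever $T$ has at most one covered edge. So, for the
rest of the proof, let $T$ have covered edges $e_1=wu_1$ and
$e_2=wu_2$, and uncovered edge $e=u_1u_2$. We may assume that all
members of $\C$ are circuits, and that none of them contains both
$e_1$ and $e_2$.

\medskip\noindent
{\bf Case 2.} {\sl The edges $e_1$ and $e_2$ lie in the same component
of $L_{\C}(w)$.}

\medskip
This component is the union of two internally disjoint paths $A$ and
$B$ from $e_1$ to $e_2$, each of length at least two. Let $F_1$ and
$F_2$ be the members of $\C$ that contribute the first and the last
edge of $A$. Then $F_i\cap T=\{e_i\}$ for $i=1,2$, and neither $F_1$
nor $F_2$ contributes an edge of $B$.

Suppose first that $F_2$ passes through $u_1$, and that its two edges
at $u_1$ lie in the component of $L_{\C}(u_1)$ containing $e_1$. Then
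$e$ is a chord of $F_2$. Let $P$ and $Q$ be the two paths of $F_2$
between $u_1$ and $u_2$, and obtain $\C'$ by replacing $F_2$ by the
circuits $P+e$ and $Q+e$. Then (1) holds, and (2) holds because
$F_2=(P+e)\sd(Q+e)$. In the new links of $u_1$ and $u_2$, the edge $e$
is adjacent to the edges of $F_2$ at these vertices. Hence, by (2) and
(b), $e$ lies in the same component as $e_1$ at $u_1$, and in the same
component as $e_2$ at $u_2$. Also $e_1$ and $e_2$ remain in one
component at $w$. So (3) holds. The same argument applies with the
indices $1$ and $2$ exchanged.

We may therefore assume that, for $\{i,j\}=\{1,2\}$,
\begin{equation}\label{EQ: apart}
F_j \mbox{ contributes no edge to the component of } L_{\C}(u_i)
\mbox{ containing } e_i.
\end{equation}
Obtain $\C'$ by replacing $F_1$ and $F_2$ by
\[
F_1\sd T=F_1-e_1+e_2+e \qquad\mbox{and}\qquad
F_2\sd T=F_2-e_2+e_1+e .
\]
This is a partial cover satisfying (1). Let $S\subseteq E(x)$ be
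closed for $\C'$. Then $S$ meets every member of $\C$ other than $F_1$
and $F_2$ evenly, and
\[
|S\cap F_1|\equiv|S\cap T|\equiv|S\cap F_2| \pmod 2 .
\]
For (2) and (3), it is enough to show that one of these three numbers
is even.

If $x$ is not on $T$, then $S\cap T=\emptyset$. If $x=w$, then the
members contributing to $B$ force $S$ to contain both or neither of
$e_1$ and $e_2$, so $|S\cap T|$ is even. Finally let $x=u_i$, and let
$j\ne i$. If $F_j$ avoids $u_i$, then $S\cap F_j=\emptyset$.
Otherwise, by (\ref{EQ: apart}), $F_i$ and $F_j$ contribute to
different circuits of $L_{\C}(u_i)$. So the two edges of $F_j$ at
$u_i$ are joined in this link by a path to which neither $F_1$ nor
$F_2$ contributes. Hence $|S\cap F_j|$ is even.

\medskip\noindent
{\bf Case 3.} {\sl The edges $e_1$ and $e_2$ lie in different
components of $L_{\C}(w)$.}

\medskip
We reduce this case to the previous ones by switching colors. For
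$i=1,2$, choose a member $F_i$ containing $e_i$, and let $e_i'$ be the
other edge of $F_i$ at $w$. The edges $e_1,e_1',e_2,e_2'$ are
distinct. Let $J$ be the multigraph that has one copy of each edge of
$F_1$, colored $1$, and one copy of each edge of $F_2$, colored $2$.
At each vertex $x$ of $J$, divide the incident edges of $J$ into pairs
as follows.

\begin{itemize}
\item Suppose that $F_1$ and $F_2$ contribute edges to the same
component of $L_{\C}(x)$. Deleting these two edges divides the
component into two paths, possibly of length zero. Each path runs from
an edge $g_1$ of $F_1$ to an edge $g_2$ of $F_2$. Pair the copy of
$g_1$ colored $1$ with the copy of $g_2$ colored $2$. Call these two
pairs {\em mixed}.

\item Otherwise, for each $F_i$ through $x$, pair the two edges
colored $i$ with each other. Call such pairs {\em plain}.
\end{itemize}

The pairs at $w$ are plain. If an edge lies in both $F_1$ and $F_2$,
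then its two copies form a mixed pair at each of its ends. For every
pair at $x$, mixed or plain, the underlying edges of $G$ are joined in
$L_{\C}(x)$ by a path to which neither $F_1$ nor $F_2$ contributes.
Therefore:

\begin{description}
\item{$(\dagger)$} {\sl If $S\subseteq E(x)$ meets every member of
$\C$ other than $F_1$ and $F_2$ evenly, then each pair at $x$ lies
entirely inside $S$ or entirely outside $S$.}
\end{description}

The pairs decompose $J$ into closed trails. Leave $w$ along $e_1$ and
follow the pairs until the first return to $w$. This gives a closed
trail $R$ of $J$ whose last edge is $e_1'$, $e_2$ or $e_2'$. At every
vertex other than $w$, the trail $R$ contains both edges or neither
edge of each pair.

Switch the colors $1$ and $2$ on $R$. Each color still occurs an even
number of times at each vertex, and every mixed pair still has one
edge of each color. In particular, two copies of the same edge of $G$
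still have different colors. So the new color classes are even
subgraphs $X_1$ and $X_2$ of $G$, and replacing $F_1,F_2$ by $X_1,X_2$
gives a partial cover $\C''$ with $E(\C'')=E(\C)$.

We check that $\C''$ dominates $\C$. Let $S\subseteq E(x)$ be closed
for $\C''$, so that $(\dagger)$ applies. If there is no mixed pair at
$x$, then $S$ meets $F_1$ and $F_2$ evenly by $(\dagger)$. If the
pairs at $x$ are mixed, then $S$ cannot contain exactly one of them,
as this would give $|S\cap X_1|=1$. So $S$ contains both or neither,
and again it meets $F_1$ and $F_2$ evenly.

If $R$ ends with $e_1'$ or $e_2'$, then $X_2$ contains both $e_1$ and
$e_2$, and Case 1 applies to $\C''$. If $R$ ends with $e_2$, then
$X_2\cap E(w)=\{e_1,e_2'\}$. A subset of $E(w)$ that is closed for
$\C''$ then meets $\{e_1,e_2'\}$ evenly. By domination it also meets
$F_2\cap E(w)=\{e_2,e_2'\}$ evenly, and so it meets $\{e_1,e_2\}$
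evenly. By (a) and (b), once $\C''$ is decomposed into circuits, $e_1$
and $e_2$ lie in the same component of the link of $w$. Now Case 1 or
Case 2 applies.
\end{proof}

Next we construct the frames.

\begin{lemma}\label{LE: existence}
Every graph $G$ has a triangle frame such that $k(v)\le\alpha(v)$ for
every vertex $v$.
\end{lemma}

\begin{proof}
Fix a linear order on $V(G)$, and let $N^+(v)$ be the set of neighbors
of $v$ that are greater than $v$. Choose a rooted spanning tree in
each component of $G[N^+(v)]$, and let $W_v$ be the union of these
trees. For each non-root vertex $a$ of $W_v$, with parent $b$, select
the edge $va$ and assign the triangle $vab$ to it. Let $H$ be obtained
from $G$ by deleting all selected edges.

List the selected edges in decreasing order of their smaller ends.
Among the edges $va$ with the same smaller end $v$, use increasing
order of the depth of $a$ in $W_v$. Let $vab$ be the triangle assigned
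to $va$. Both ends of $ab$ are greater than $v$, so $ab$ is in $H$ or
is listed before $va$. The edge $vb$ is in $H$ if $b$ is a root, and
is listed before $va$ otherwise. So we have a triangle frame.

Fix a vertex $x$. For each class $A$ at $x$, let $y_A$ be the greatest
vertex $y$ with $xy\in A$. These vertices are distinct, and it is
enough to show that no two of them are adjacent. Suppose that $y=y_A$
is adjacent to $z=y_B$, where $y<z$.

If $x<y$, then $y$ and $z$ lie in the same tree of $W_x$. Each edge of
the tree path between them forms an assigned triangle with $x$. So
$xy$ and $xz$ lie in the same class, a contradiction.

If $y<x$, then $x$ and $z$ are adjacent vertices of $N^+(y)$, and so
$x$ has a neighbor $z'$ in $W_y$. The triangle $yxz'$ is assigned to
$yx$ or to $yz'$. Hence $xz'\in A$. Since $z'>y$, this contradicts the
choice of $y_A$.
\end{proof}

\medskip\noindent
{\bf Preparation of the proof of Theorem~\ref{TH: frame}.} Let $G$ be
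a $2$-connected graph, and let $H$, $f_1,\dots,f_t$ and
$T_1,\dots,T_t$ be as in Definition~\ref{DEF: frame}. The plan is to
connect different classes at a vertex by a partial cover that uses
only edges of $H$, and then to connect the edges within each class by
Lemma~\ref{LE: triangle}.

For each vertex $v$ and each $e\in E(v)$, introduce a new vertex
$(v,e)$. For each class $A$ at $v$, take a path $P(v,A)$ that starts
at $v$ and then runs through the vertices $(v,e)$, $e\in A$, in any
order. Denote the first edge of this path by $s(v,A)$. The union of
these $k(v)$ paths is a tree $B_v$. For an edge $e=uv$ of $G$, let
$e^*$ be an edge joining $(u,e)$ and $(v,e)$.

For $0\le i\le t$, let $G_i^*$ consist of the disjoint trees $B_v$,
$v\in V(G)$, and the edges $e^*$ with
$e\in E(H)\cup\{f_1,\dots,f_i\}$. This is a simple graph. Each
$v\in V(G)$ has degree $k(v)$ in it, and all other vertices have
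degree at most three.

\medskip\noindent
{\bf Claim 1.} {\sl If $k(v)\ge 2$, then all edges $s(v,A)$ lie in one
$2$-connected block of $G_0^*$.}

\medskip
Since $G-v$ is connected, the trees $B_u$ with $u\ne v$ lie in one
component of $G_t^*-v$. Every vertex $(v,e)$ is joined to that
component by $e^*$. So $G_t^*-v$ is connected.

Let $1\le i\le t$. At each vertex $x$ of $T_i$, the two edges of $T_i$
belong to the same class $A$, so the two corresponding vertices of
$B_x$ are joined by a subpath of $P(x,A)-x$. These three subpaths and
the three edges $e^*$, $e\in T_i$, form a circuit of $G_i^*$. This
circuit contains $f_i^*$ and avoids $V(G)$. Hence $f_i^*$ is not a
bridge of $G_i^*-v$.

Deleting $f_t^*,\dots,f_1^*$ in turn, we see that $G_0^*-v$ is
connected. So any two edges of $G_0^*$ at $v$ lie on a common circuit,
and Claim 1 follows.

\medskip
Choose a circuit double cover of each $2$-connected block of $G_0^*$,
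and let $\C^*$ be the family of all the chosen circuits. For
$C^*\in\C^*$, put
\[
C=\{e\in E(H): e^*\in C^*\}.
\]
The circuit $C^*$ uses an even number of the edges leaving each tree
$B_v$, so $C$ is an even subgraph of $G$. These even subgraphs form a
partial cover $\C_0$ of $G$ with $E(\C_0)\subseteq E(H)$.

For a union $S$ of classes at $v$, let $S^*$ be the set of edges
$s(v,A)$ such that $A\subseteq S$.

\medskip\noindent
{\bf Claim 2.} {\sl If $S$ is a union of classes at $v$, then
$|C\cap S|\equiv|C^*\cap S^*|\pmod 2$ for every $C^*\in\C^*$.}

\medskip
The edges of $G_0^*$ with exactly one end in $\{(v,e):e\in S\}$ are
the edges of $S^*$ and the edges $e^*$ with $e\in S\cap E(H)$. A
circuit meets every edge-cut evenly. This proves Claim 2.

\medskip
We now show that $G$ has the following property.

\begin{description}
\item{$(*)$} {\sl There is a circuit double cover $\C$ of $G$ such
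that, for every vertex $v$, each closed set $S\subseteq E(v)$ is a
union of classes at $v$, and $S^*$ meets every member of $\C^*$
evenly.}
\end{description}

\noindent
{\bf Proof of $(*)$.} We construct partial covers $\C_1,\dots,\C_t$
with
\[
E(\C_i)\subseteq E(H)\cup\{f_1,\dots,f_i\}.
\]
Given $\C_{i-1}$, the edge $f_i$ of $T_i$ is uncovered. So
Lemma~\ref{LE: triangle} applies to $\C_{i-1}$ and $T_i$, and we let
$\C_i$ be the resulting partial cover. Finally, obtain $\C$ by
decomposing the members of $\C_t$ into circuits.

Let $S\subseteq E(v)$ be closed for $\C$. By domination, $S$ is closed
for each of $\C_0,\dots,\C_t$. By Lemma~\ref{LE: triangle}(3), it
meets every $T_i$ evenly, and so it is a union of classes at $v$.
Since $S$ is closed for $\C_0$, Claim 2 shows that $S^*$ meets every
member of $\C^*$ evenly.

If $k(v)\ge 2$, then by Claim 1 each edge $s(v,A)$ lies in a member of
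$\C^*$. Consequently,
\begin{equation}\label{EQ: single}
\mbox{if } k(v)\ge 2, \mbox{ then no single class at } v
\mbox{ is closed for } \C.
\end{equation}
Suppose that an edge $e\in E(v)$ is not covered by $\C$. Then $\{e\}$
is closed, and so it is a class at $v$. As $v$ has degree at least
two, $k(v)\ge 2$, contrary to (\ref{EQ: single}). Hence $\C$ is a
circuit double cover of $G$, and $(*)$ holds. \qed

\medskip\noindent
{\bf Proof of Theorem~\ref{TH: frame}.} (1) The covers of the blocks
of $G_0^*$ exist by Theorem~\ref{TH: CDC}. Let $\C$ be the cover
constructed in the proof of $(*)$. By (b), the vertex set of each
component of $L_{\C}(v)$ is closed, and so it is a union of classes at
$v$. If $k(v)=1$, the link is connected. If $k(v)\ge 2$, then by
(\ref{EQ: single}) every component contains at least two classes, so
there are at most $\lfloor k(v)/2\rfloor$ components. When the width
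is at most three, all links are therefore connected, and
Lemma~\ref{LE: surface} gives a strong embedding.

(2) Here $G_0^*$ has maximum degree at most $r$. By the hypothesis and
Lemma~\ref{LE: surface}, we can choose the cover of each $2$-connected
block so that all its links are connected. Let $\C$ be given by $(*)$,
and suppose that some link $L_{\C}(v)$ is disconnected. Let $S$ be the
vertex set of one of its components. Then $k(v)\ge 2$, and $S^*$ is a
non-empty proper subset of the edges of $G_0^*$ at $v$ that meets
every member of $\C^*$ evenly. By Claim 1, all edges of $G_0^*$ at $v$
lie in one block. So the link of $v$ in the cover of that block is
disconnected, a contradiction. Thus all links of $\C$ are connected,
and $G$ has a strong embedding. \qed

\medskip\noindent
{\bf Proof of Theorem~\ref{TH: main}.} Apply
Theorem~\ref{TH: frame}(1) to the frame given by
Lemma~\ref{LE: existence}. If $G$ is $K_{1,4}$-free, this frame has
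width at most three. \qed

\medskip\noindent
{\bf Proof of Theorem~\ref{TH: equivalence}.} A graph of maximum
degree at most $r$ is $K_{1,r+1}$-free, which gives one direction.
Conversely, a $K_{1,r+1}$-free graph has a triangle frame of width at
most $r$ by Lemma~\ref{LE: existence}, and
Theorem~\ref{TH: frame}(2) applies. \qed

\bigskip\noindent
{\bf Remark.} Theorem~\ref{TH: CDC} is the only non-elementary result
used above, and even the claw-free case of Theorem~\ref{TH: main}
implies it. Indeed, replace every vertex of a $3$-connected cubic
graph by a triangle. The new graph is claw-free, and contracting the
triangles turns its face boundaries into a double cover of the
original graph by even subgraphs. It is well known that
Theorem~\ref{TH: CDC} reduces to such cubic graphs \cite{Ja}.

The method gives no control over orientability, and it yields no new
strong embeddings of triangle-free graphs. The first case of
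Conjecture~\ref{CONJ: SEC} that it leaves open is that of maximum
degree four. By Theorem~\ref{TH: equivalence}, a solution of that case
would extend at once to all $K_{1,5}$-free graphs.

\end{document}
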